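\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bu}{\mathbf U}
\newcommand{\bt}{\mathbf T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\HH}{\mathbb H}
\newcommand{\bdd}{\mathrm{bdd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Tilting modules for current algebras of arbitrary type]{Tilting modules for current algebras of arbitrary type:\\ rationality and a fermionic formula}
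\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the indecomposable tilting modules $T(\lambda,r)$ for the current algebra of an arbitrary simple Lie algebra. The graded multiplicity in $T(\lambda,r)$ of the costandard module of highest weight $\mu$ is in general an infinite series. We prove that it is a Laurent polynomial divided by $(1-q)\cdots(1-q^k)$, where $k$ is maximal with $k\theta\le\lambda-\mu$ and $\theta$ is the highest root. In the simply--laced case we find its first term and show that its pole at $q=1$ has order exactly $k$. In all types we show that it agrees, in an explicit range, with a fermionic expression. We also classify the tilting modules with no boundedness assumption on their weights or grades.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\g$ be a finite--dimensional complex simple Lie algebra, and let $\cI$ be the category of graded $\g[t]$--modules with finite--dimensional graded pieces. Its standard objects $\Delta(\lambda,r)$ are the local Weyl modules, and its costandard objects $\nabla(\lambda,r)$ are the duals of the global Weyl modules. A module filtered by each of these two families is called tilting. Bennett and Chari \cite{BC1} constructed indecomposable modules $T(\lambda,r)$. For $\mathfrak{sl}_{n+1}$ they proved that these are tilting, and that a tilting module with finitely many weights and with grades bounded above is a direct sum of them. The restriction on $\g$ came from BGG reciprocity, known at the time in type $A$ \cite{BCM,BBCKL}. It disappeared when Chari and Ion \cite{CI} proved reciprocity in general; see \cite{BCKV}.

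The module $T(\lambda,r)$ is obtained from infinitely many successive extensions, and the construction says little about its character. For algebraic groups, and for affine quasi--hereditary algebras which are finite over their centre \cite{Fu}, the indecomposable tilting modules have finite standard filtrations. Here, in contrast, infinitely many grade shifts of one $\nabla(\mu,0)$ can occur in $T(\lambda,0)$, so the multiplicity is a Laurent series $m_{\lambda\mu}(q)$. The only computation of these series that we know of in the literature is for $\mathfrak{sl}_2$ \cite{BC2}. That paper also suggests that in general the dual of $T(\lambda,0)$ is free over the endomorphism ring $A_\lambda$ of the global Weyl module, with fibre the dual local Weyl module.

In this paper we strengthen the main theorem of \cite{BC1} for every $\g$. We remove both boundedness assumptions from the classification. We prove that $m_{\lambda\mu}$ is a rational function with denominator $(1-q)\cdots(1-q^k)$, where $k$ counts how often the highest root can be subtracted from $\lambda-\mu$. In the simply--laced case we determine the first term of $m_{\lambda\mu}$ and the exact order of its pole at $q=1$, for all $\mu\le\lambda$. In all types we give a fermionic formula for an initial segment of $m_{\lambda\mu}$, whose length tends to infinity as $\lambda$ moves away from the walls with $\lambda-\mu$ fixed. The proof shows that the character suggested in \cite{BC2} is correct in this range. The suggestion itself fails for every $\g$ not of type $A_1$ or $A_2$. We do not obtain a closed formula for the numerator of $m_{\lambda\mu}$, and Section \ref{sharp} describes an obstacle to the usual way of finding one.

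The main idea in the proof of rationality is to give up indecomposability. We modify Ringel's construction \cite{Ri} to obtain a larger tilting module which is finitely generated over a polynomial ring of endomorphisms, the ring being enlarged at each step. Its support is controlled by that of the extension groups between global Weyl modules, and this is where the highest root enters.

\section{Preliminaries}

\subsection{}
Fix a triangular decomposition $\g=\n^-\oplus\h\oplus\n^+$ with Chevalley generators $x_i^\pm,h_i$, simple roots $\alpha_i$ and fundamental weights $\omega_i$, where $i\in I=\{1,\dots,n\}$. Set $a_{ij}=\alpha_j(h_i)$, and write $i\sim j$ if $a_{ij}<0$. Let $P^+$ be the set of dominant integral weights and $Q^+$ the $\bz_+$--span of the $\alpha_i$. We write $\mu\le\lambda$ if $\lambda-\mu\in Q^+$, and we set $\lambda_i=\lambda(h_i)$ and $|\lambda|=\sum_i\lambda_i$. The highest root is $\theta$, and $(\theta,\theta)=2$. The irreducible $\g$--module of highest weight $\lambda\in P^+$ is $V(\lambda)$.

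For a graded space $V$ set $\HH(V)=\sum_s\dim V[s]q^s$, and put $(q)_k=(1-q)\cdots(1-q^k)$. The ideal of elements of positive grade in a graded algebra $R$ is $R^+$. We set $S=\bu(\h\otimes t\bc[t])$.

\subsection{}
Let $\cG$ be the category of graded $\g[t]$--modules which are sums of finite--dimensional $\g$--modules, with maps of degree zero. Let $\tau_s$ be the grade shift. We write $\hom$ and $\ext^i$ for the direct sums of $\Hom_\cG$ and $\Ext^i_\cG$ over all grade shifts. The projective cover of $V(\lambda)$ in $\cG$ is $P(\lambda)=\bu(\g[t])\otimes_{\bu(\g)}V(\lambda)$.

The objects of $\cG$ with finite--dimensional graded pieces form the category $\cI$. Let $\cI_{\bdd}$ (resp.\ $\cC$) consist of the objects of $\cI$ with finitely many weights whose grades are bounded above (resp.\ below). Let $\sigma$ be the anti--involution of $\g[t]$ which fixes $\h[t]$ and exchanges $x_i^+\otimes t^s$ and $x_i^-\otimes t^s$. The restricted dual, with the action defined by $\sigma$, is denoted by $M^\sharp$. This duality of $\cI$ preserves weights, reverses grades, and exchanges $\cI_{\bdd}$ and $\cC$.

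\subsection{}\label{weyl}
The global Weyl module $W(\lambda)$ is generated by a vector $w_\lambda$ of weight $\lambda$ and grade zero, with relations $\n^+[t]w_\lambda=0$ and $(x_i^-)^{\lambda_i+1}w_\lambda=0$. It is a right module for $A_\lambda=S/\operatorname{Ann}_Sw_\lambda$, and $W(\lambda)_\lambda\cong A_\lambda$. The local Weyl module is $\Delta(\lambda)=W(\lambda)/W(\lambda)A_\lambda^+$. Set
$$\Delta(\lambda,r)=\tau_r\Delta(\lambda),\qquad \nabla(\lambda,r)=\tau_r(W(\lambda)^\sharp),\qquad \bar Y(\lambda)=\Delta(\lambda)^\sharp.$$
For $z\in\bc$ let $\Delta(\lambda)^{(z)}$ be the pull--back of $\Delta(\lambda)$ by $t\mapsto t+z$. The following combines results of \cite{CP,CL,FL,CFK,Na}.

\begin{thm}
The ring $A_\lambda$ consists of the polynomials in variables $z_{i,a}$, $1\le a\le\lambda_i$, which are symmetric for each $i$, with $h_i\otimes t^s$ corresponding to $p_{i,s}=\sum_az_{i,a}^s$. Thus the points of $\Spec A_\lambda$ are the finitely supported functions $\xi:\bc\to P^+$ with sum $\lambda$. The module $W(\lambda)$ is free of finite rank over $A_\lambda$, and its fibre at $\xi$ is
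$W_\xi\cong\bigotimes_z\Delta(\xi(z))^{(z)}$.\hfill\qedsymbol
\end{thm}

\subsection{}\label{bgg}
We need BGG reciprocity \cite[Theorem 4.7]{CI} and the resulting orthogonality \cite[Sections 7 and 10]{Kl}.

\begin{thm}
The kernel of $P(\mu)\to W(\mu)$ has a decreasing filtration with zero intersection whose quotients are shifts of modules $W(\nu)$, $\nu>\mu$, with each $\nu$ occurring finitely often. Moreover $\ext^i(W(\mu),\bar Y(\nu))$ is $\bc$ if $i=0$ and $\mu=\nu$, and is zero otherwise.\hfill\qedsymbol
\end{thm}

The composition factors of $\bar Y(\eta)/V(\eta)$ have highest weights less than $\eta$. Induction on $\eta$ therefore shows that $\bigoplus_i\ext^i(W(\mu),V(\eta))$ is finite--dimensional, and that the terms with $i>0$ vanish unless $\eta>\mu$. These spaces count the shifts of $P(\eta)$ in the minimal projective resolution of $W(\mu)$, so we obtain the following.

\begin{cor}
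Let $X$ be a $\g[t]$--module, graded or not, which is locally finite over $\g$ and has finitely many weights. The groups $\Ext^i(W(\mu),X)$, taken among modules locally finite over $\g$, are computed by a bounded complex which is functorial in $X$. Its terms are finite sums of spaces $\Hom_\g(V(\eta),X)$, with $\eta>\mu$ in positive degrees. In particular these groups vanish for $i>0$ if $X$ has no weight greater than $\mu$.\hfill\qedsymbol
\end{cor}

For graded $X$ these groups are the same as $\ext^i(W(\mu),X)$.

\subsection{}\label{known}
A $\Delta$--filtration of a module is an exhaustive increasing chain of submodules, starting at zero, whose successive quotients are direct sums of modules $\Delta(\mu,s)$. The chains in \cite{BC1} are indexed by $\bz_+$. We allow any well--ordered chain which is continuous at limit ordinals. We define $\nabla$--filtrations in the same way, and call an object of $\cI$ tilting if it has filtrations of both kinds. The following is \cite[Theorem 2.7 and Section 5]{BC1} together with \cite{CI}.

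\begin{thm}
For $\lambda\in P^+$ and $r\in\bz$ there is an indecomposable tilting module $T(\lambda,r)=\tau_rT(\lambda,0)$ in $\cI_{\bdd}$ whose weights are at most $\lambda$, with $\dim T(\lambda,r)[r]_\lambda=1$. It contains $\Delta(\lambda,r)$, and the quotient has a $\Delta$--filtration.\hfill\qedsymbol
\end{thm}

We mostly work with the dual $\bt(\lambda)=T(\lambda,0)^\sharp\in\cC$. Say that $X\in\cC$ is \emph{$W$--filtered} if it has a finite filtration with quotients $W(\nu)\otimes_{A_\nu}M_\nu$, where the $\nu$ are distinct and $M_\nu$ is a graded free $A_\nu$--module, possibly of infinite rank. By Corollary \ref{bgg}, the quotients can be arranged in any order in which larger weights come first, that is, as submodules. We set $\bar M_\nu=M_\nu/A_\nu^+M_\nu$. The module $\bt(\lambda)$ is $W$--filtered by \cite[Lemma 3.9]{BC1}.

\section{The main result}

\subsection{}\label{notation}
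Let $\mu\le\lambda$ be dominant weights, and set
$$m_{\lambda\mu}(q)=\sum_{s\in\bz}[T(\lambda,0):\nabla(\mu,s)]\,q^{-s}\in\bz((q)).$$
Thus $m_{\lambda\mu}=\HH(\bar M_\mu)$ for $X=\bt(\lambda)$. For $\beta=\sum_iv_i\alpha_i\in Q^+$ define
\begin{gather*}
k(\beta)=\max\{k\in\bz_+:k\theta\le\beta\},\qquad
e_\lambda(\beta)=\sum_iv_i(v_i-\lambda_i)-\sum_{i<j,\ i\sim j}v_iv_j,\\
c(\beta)=\sum_{(i,j):\ i\sim j}(|a_{ij}|-1)v_iv_j,\qquad
N_\lambda(\beta)=\min_i(\lambda_i-2v_i)-c(\beta).
\end{gather*}
Clearly $k(\beta)+k(\gamma)\le k(\beta+\gamma)$. If $\g$ is simply--laced, then $c(\beta)=0$ and $e_\lambda(\lambda-\mu)=\frac12\big((\mu,\mu)-(\lambda,\lambda)\big)$.

\subsection{}\label{main}
Our main result is the following.

\begin{thm}
Let $\g$ be any finite--dimensional complex simple Lie algebra.
\begin{enumerate}
\item[(i)] Every tilting module in $\cI$ is a direct sum of modules $T(\lambda,r)$.
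\end{enumerate}
Let $\mu\le\lambda$ be dominant, write $\beta=\lambda-\mu=\sum_iv_i\alpha_i$, and set $k=k(\beta)$, $e=e_\lambda(\beta)$, $N=N_\lambda(\beta)$.
\begin{enumerate}
\item[(ii)] There is $p_{\lambda\mu}\in\bz[q,q^{-1}]$ such that
$$m_{\lambda\mu}(q)=\frac{p_{\lambda\mu}(q)}{(1-q)(1-q^2)\cdots(1-q^k)}.$$
\item[(iii)] If $N\ge0$, then
$$m_{\lambda\mu}(q)\equiv\frac{q^e}{\prod_i(q)_{v_i}}\pmod{q^{e+N+1}\bz[[q]]}.$$
If $\g$ is simply--laced, then $m_{\lambda\mu}\in q^e+q^{e+1}\bz[[q]]$ whatever the value of $N$.
\item[(iv)] Suppose that $\g$ is simply--laced, or that $\lambda_i\ge2v_i$ for all $i$. Then $p_{\lambda\mu}(1)>0$, so the pole of $m_{\lambda\mu}$ at $q=1$ has order exactly $k$.
\end{enumerate}
\end{thm}

\begin{cor}
The graded character of $\bt(\lambda)$ is the rational function
$$\ch\bt(\lambda)=\sum_{\mu\le\lambda}\frac{p_{\lambda\mu}(q)}{(q)_{k(\lambda-\mu)}\prod_i(q)_{\mu_i}}\,\ch\Delta(\mu).$$
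If no dominant $\mu$ satisfies $\mu+\theta\le\lambda$, then $T(\lambda,r)$ is filtered by finitely many modules $\nabla(\nu,s)$. For simply--laced $\g$ the converse holds.\hfill\qedsymbol
\end{cor}

\subsection{}\label{simple}
When $\beta$ is a simple root we can find the whole series.

\begin{prop}
Let $n\ge2$ and $\lambda_i\ge2$, and set $b=\min\{\lambda_j:j\sim i\}$. Then
$$m_{\lambda,\lambda-\alpha_i}=q^{1-\lambda_i}(1+q+\cdots+q^b).$$
If moreover $\sum_{j\sim i}|a_{ji}|\ge2$, then $\bt(\lambda)$ is not a graded free $A_\lambda$--module with fibre $\bar Y(\lambda)$.
\end{prop}

An index $i$ with $\sum_{j\sim i}|a_{ji}|\ge2$ exists unless $\g$ is of type $A_1$ or $A_2$. So the suggestion made in the introduction of \cite{BC2} fails in all other types.

\subsection{}\label{sharp}
We comment on the sharpness of the theorem. For $\mathfrak{sl}_2$ one has $m_{\lambda\mu}=q^e/(q)_k$ by \cite{BC2}, so no factor of the denominator in (ii) can be dropped in general. If $n\ge2$, $\beta=\alpha_i$ and $N=b$, then Proposition \ref{simple} shows that the congruence in (iii) fails in the next grade. Some hypothesis is needed in (iv). Indeed, let $\g$ be non--simply--laced and let $\lambda$ be the dominant short root. Then Proposition \ref{support} gives $\ext^1(W(0),W(\lambda))=0$, and hence $m_{\lambda0}=0$.

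Tilting characters are often computed by comparing their expansions in standard and in costandard characters, and separating the two by a bound on degrees. This is not possible here in general. Let $\g$ be of type $D$ or $E$. Then $\theta$ is fundamental and $\ch\Delta(\theta)=\ch V(\theta)+q$. Comparing the two filtrations of $T(\theta,0)$ gives
$$m_{\theta0}-\sum_s[T(\theta,0):\Delta(0,s)]q^{-s}=q^{-1}+1.$$
By (iv) the series $m_{\theta0}$ is infinite. So the two series have infinitely many terms in common, and these cancel in the comparison.

\section{Filtrations and proof of Theorem \ref{main}(i)}

In this section we prove the classification, and then show how to read off the multiplicity of an indecomposable summand.

\subsection{}\label{class}
The argument for (i) is of a kind familiar from the theory of cotorsion pairs. The homology of $\g\otimes t\bc[t]$ is finite--dimensional in each degree \cite{GL}. Hence the trivial module has a resolution by finitely generated projectives in $\cG$, and, by tensoring, so does $\Delta(\mu,s)$. Therefore $\Ext^1_\cG(\Delta(\mu,s),-)$ commutes with direct sums and with unions of chains. By the dual of Theorem \ref{bgg}, it vanishes on every module with a $\nabla$--filtration. Eklof's lemma \cite{Ek} says that the vanishing of $\Ext^1(-,M'')$ passes from the quotients of a continuous well--ordered chain to its union. It gives
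\begin{equation}\label{eklof}
\Ext^1_\cG(M',M'')=0\quad\text{if $M'$ has a $\Delta$--filtration and $M''$ has a $\nabla$--filtration.}
\end{equation}

Let $M$ be tilting, with $\Delta$--filtration $(M_a)$. By Theorem \ref{known}, each $M_{a+1}/M_a$ embeds in a direct sum $T_a$ of modules $T(\lambda,r)$ with $\Delta$--filtered cokernel. We define compatible embeddings $\varphi_a:M_a\to\bigoplus_{b<a}T_b$ recursively. At a limit ordinal take the union. Given $\varphi_a$, extend it to $M_{a+1}$ by \eqref{eklof}, and add the component $M_{a+1}\to M_{a+1}/M_a\to T_a$. The cokernels of the $\varphi_a$ form a continuous chain with quotients $T_a/(M_{a+1}/M_a)$. Thus $M$ embeds in $\bigoplus_aT_a$ with $\Delta$--filtered cokernel, and the embedding splits by \eqref{eklof}.

An object of $\cI$ is the direct sum of the generalized eigenspaces of any endomorphism. So the indecomposable module $T(\lambda,r)$ has a local endomorphism ring. It is also countably generated. By the Crawley--J\'onsson--Warfield theorem \cite[Theorem 26.5]{AF}, a summand of a direct sum of countably generated modules with local endomorphism rings is a direct sum of copies of some of them. This applies in $\cG$, since the projections onto the graded pieces can be adjoined to the ring. Theorem \ref{main}(i) follows.

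\subsection{}\label{Y}
Set $Y(\nu)=\Hom_{A_\nu}(W(\nu),A_\nu)$, with $\g[t]$ acting through $\sigma$. Duals of this kind are studied in \cite{DFF}. The module $Y(\nu)$ is free over $A_\nu$, with $Y(\nu)_\nu=A_\nu$. Its fibre at $\xi$ is $W_\xi^\sharp$, and its graded fibre is $\bar Y(\nu)$.

Let $L$ be a graded $A_\nu$--module, bounded below and with finite--dimensional graded pieces. Filtering $L$ by grade gives a decreasing filtration of $Y(\nu)\otimes_{A_\nu}L$, with zero intersection and with quotients $\bar Y(\nu)\otimes L[s]$. Hence
\begin{equation}\label{homzero}
\hom(W(\mu),Y(\nu)\otimes_{A_\nu}L)=0\qquad(\mu\ne\nu).
\end{equation}
If $X\in\cC$ has no weight greater than $\nu$, then $X_\nu=\hom(W(\nu),X)$ is an $A_\nu$--module, and restriction gives
\begin{equation}\label{adj}
\hom(X,Y(\nu)\otimes_{A_\nu}L)\cong\hom_{A_\nu}(X_\nu,L).
\end{equation}
Indeed $Y(\nu)\otimes_{A_\nu}L=\Hom_{A_\nu}(W(\nu),L)$. The map corresponding to $\phi:X_\nu\to L$ sends $x$ to the map $uw_\nu\mapsto\phi((\sigma(u)x)_\nu)$, where the subscript denotes the component of weight $\nu$. This respects the relations of $W(\nu)$, because $X$ has no weight conjugate to one greater than $\nu$.

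\subsection{}\label{criterion}
The next lemma is proved by the classical argument for good filtrations. For finitely generated modules compare \cite[Theorem 3.2]{Fu}.

\begin{lem}
Suppose that $X\in\cC$ satisfies $\ext^1(W(\mu),X)=0$ for all $\mu$, and let $\nu$ be a maximal weight of $X$. Then the map $X\to Y(\nu)\otimes_{A_\nu}X_\nu$ is onto, and its kernel satisfies the same hypothesis. Hence $X$ has a finite filtration with quotients $Y(\eta)\otimes_{A_\eta}\hom(W(\eta),X)$, one for each $\eta$, and $X^\sharp$ has a $\Delta$--filtration.
\end{lem}

\begin{proof}
We first check that the hypothesis implies $\ext^2(W(\mu),X)=0$. This group is $\ext^1(R,X)$, where $R$ is the kernel in Theorem \ref{bgg}. Choose a term $R'$ of the filtration of $R$ which involves no $W(\eta)$ with $\eta$ less than or equal to a weight of $X$. The later terms lie in arbitrarily high grades, so Corollary \ref{bgg} gives $\ext^1(R',V(\eta))=0$ for every dominant weight $\eta$ of $X$. The minimal resolution of $R'$ then shows that $\ext^1(R',X)=0$. Also $\ext^1(R/R',X)=0$ by hypothesis, so $\ext^1(R,X)=0$.

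Let $K$, $X'$ and $X''$ be the kernel, image and cokernel of the map in the lemma. By \eqref{homzero}, the map $\hom(W(\mu),X)\to\hom(W(\mu),X')$ is onto for all $\mu$. Hence $\ext^1(W(\mu),K)=0$ for all $\mu$. By the first paragraph $\ext^2(W(\mu),K)=0$, and so $\ext^1(W(\mu),X')=0$. Since $X''_\nu=0$, it now follows from \eqref{homzero} that $\hom(W(\mu),X'')=0$ for all $\mu$. Thus $X''=0$. Finally $\hom(W(\eta),K)=\hom(W(\eta),X)$ for $\eta\ne\nu$, and we conclude by induction on the number of weights.
\end{proof}

\subsection{}\label{rho}
For a $\g[t]$--module $X$ set
$$\Theta_\mu(X)=\big(X/(\n^-[t]X+S^+X)\big)_\mu.$$
This functor is right exact, and for $X\in\cC$ the space $\Theta_\mu(X)$ is dual to $\hom(X,\bar Y(\mu))$. So if $X$ is $W$--filtered, Theorem \ref{bgg} identifies $\Theta_\mu(X)$ with $\bar M_\mu$, compatibly with all endomorphisms preserving the filtration. Evaluation at $w_\mu$ gives a map
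$$\rho_\mu:\hom(W(\mu),X)\longrightarrow\Theta_\mu(X).$$
It plays the part of the intersection forms of \cite{JMW}.

\begin{prop}
For $X=\bt(\lambda)$ we have $\rho_\mu=0$ if $\mu\ne\lambda$, while $\rho_\lambda$ is onto and $\Theta_\lambda(X)$ is one--dimensional, in grade zero. The module $\bt(\lambda)$ contains $W(\lambda)$ with $W$--filtered quotient. There is an exact sequence
$$0\to K(\lambda)\to\bt(\lambda)\xrightarrow{\ \pi_\lambda\ }Y(\lambda)\to0,$$
and $K(\lambda)$ has a finite filtration with quotients $Y(\nu)\otimes_{A_\nu}L_\nu$, $\nu<\lambda$, where $L_\nu=\hom(W(\nu),\bt(\lambda))\subset K(\lambda)_\nu$.
\end{prop}

\begin{proof}
By \eqref{eklof} and duality, $\ext^1(W(\mu),\bt(\lambda))=0$ for all $\mu$. Theorem \ref{known} gives a surjection $\bt(\lambda)\to\bar Y(\lambda)$. Therefore a vector spanning $\bt(\lambda)[0]_\lambda$ is part of an $A_\lambda$--basis of $\bt(\lambda)_\lambda$. It generates a copy of $W(\lambda)$ with $W$--filtered quotient. The long exact sequence then shows that $\ext^1(W(\mu),-)$ vanishes on the kernel of $\bt(\lambda)\to\bar Y(\lambda)$.

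Suppose that $\rho_\mu$ is non--zero in grade $s$. Then there are maps $\tau_sW(\mu)\to\bt(\lambda)\to\tau_s\bar Y(\mu)$ with non--zero composite. By the previous paragraph, the first extends to $\tau_s\bt(\mu)$ and the second lifts to $\tau_s\bt(\mu)$. The resulting endomorphism of $\tau_s\bt(\mu)$ is non--zero on the line of weight $\mu$ and grade $s$, so it is invertible. Hence $\bt(\lambda)\cong\tau_s\bt(\mu)$, which forces $\mu=\lambda$ and $s=0$. Since $\rho_\lambda$ is clearly onto, we get $\bt(\lambda)_\lambda\cong A_\lambda$. The rest is Lemma \ref{criterion}.
\end{proof}

Combining this with Theorem \ref{main}(i) and Lemma \ref{criterion} gives the following.

\begin{cor}
If $X\in\cC$ is $W$--filtered and $\ext^1(W(\mu),X)=0$ for all $\mu$, then $X$ is a direct sum of modules $\tau_s\bt(\mu)$. The multiplicity of $\tau_s\bt(\mu)$ is the dimension of the image of $\rho_\mu$ in grade $s$.\hfill\qedsymbol
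\end{cor}

\section{Extensions between global Weyl modules}

The group $G^i_{\mu\nu}=\ext^i(W(\mu),W(\nu))$ is a module for $A_\mu\otimes A_\nu$, and it is finitely generated over $A_\nu$ by Corollary \ref{bgg}. In this section we bound its support for $i=0,1$.

\subsection{}
Let $Z$ be a commutative algebra, set $B=A_\mu\otimes Z$, and consider modules for $\bu(\g[t])\otimes Z$ which are locally finite over $\g$. For such a module $X$ set $H^i=\Ext^i(W(\mu),X)$, computed over $\g[t]$. The functor $M\mapsto F=W(\mu)\otimes_{A_\mu}M$ on $B$--modules is exact, and its right adjoint is $X\mapsto H^0$. The derived functors of this adjoint are the $H^i$, since forgetting $Z$ preserves injectives. Thus $\Hom(F,X)=\Hom_B(M,H^0)$, and the Grothendieck spectral sequence gives an exact sequence
\begin{equation}\label{five}
0\to\Ext^1_B(M,H^0)\to\Ext^1(F,X)\to\Hom_B(M,H^1)\to\Ext^2_B(M,H^0),
\end{equation}
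natural in $M$. The middle map sends an extension to its connecting homomorphism. The same holds with gradings.

\subsection{}\label{support}
For finitely supported functions $\xi',\xi:\bc\to P^+$, write $\xi'\preceq\xi$ if for all $z\in\bc$ we have
$$\xi'(z)\le\xi(z),\qquad\text{and}\qquad\xi'(z)=0\ne\xi(z)\implies\theta\le\xi(z).$$
This relation is reflexive and transitive.

\begin{prop}
If $(\xi',\xi)$ lies in the support of $G^0_{\mu\nu}\oplus G^1_{\mu\nu}$, then $\xi'\preceq\xi$.
\end{prop}

\begin{proof}
Suppose that $\xi'\not\preceq\xi$. We forget gradings, and first prove that
\begin{equation}\label{loc}
\Hom(W_{\xi'},W_\xi)=0=\Ext^1(W_{\xi'},W_\xi).
\end{equation}
A finite--dimensional $\g[t]$--module factors through a finite direct sum of Lie algebras $\g\otimes\bc[t]/(t-z)^l$. By Theorem \ref{weyl} and the K\"unneth formula, it suffices to prove the analogue of \eqref{loc} for $\Delta(\mu')$ and $\Delta(\nu')$, where $\mu'=\xi'(z)$ and $\nu'=\xi(z)$ at a point $z$ where the relation fails. Let $E$ be an extension of $\Delta(\mu')$ by $\Delta(\nu')$.

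If $\mu'\not\le\nu'$, then $\Delta(\nu')$ has no weight in $\mu'+Q^+$. So there are no non--zero maps, and a vector spanning $E_{\mu'}$ satisfies the relations of $\Delta(\mu')$ and splits $E$.

Otherwise $\mu'=0\ne\nu'$ and $\theta\not\le\nu'$. Then the adjoint representation is not a $\g$--constituent of $E$. Hence $\g\otimes t^s$ kills the $\g$--invariants of $E$ and preserves the sum of the other isotypical components. Since $\Delta(\nu')$ is generated by $V(\nu')$, it lies in that sum. So there are no non--zero maps, and $E$ splits. This proves \eqref{loc}.

Apply \eqref{five} with $Z=\bc$, $X=W_\xi$, and $M$ the residue field at $\xi'$. It shows that $\xi'$ is outside the support of the finite--dimensional $A_\mu$--module $\Ext^i(W(\mu),W_\xi)$, first for $i=0$ and then for $i=1$. Let $\mathfrak m\subset A_\nu$ be the ideal of $\xi$. The module $W(\nu)/W(\nu)\mathfrak m^l$ is filtered by copies of $W_\xi$, so the same statement holds for it.

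The complex of Corollary \ref{bgg} for $W(\nu)$ consists of free $A_\nu$--modules of finite rank, and its reduction modulo $\mathfrak m^l$ is the complex for $W(\nu)/W(\nu)\mathfrak m^l$. By the Artin--Rees lemma, for large $l$ the kernel of
$$G^i_{\mu\nu}\longrightarrow\Ext^i(W(\mu),W(\nu)/W(\nu)\mathfrak m^l)$$
lies in $\mathfrak mG^i_{\mu\nu}$. Hence $G^i_{\mu\nu}/\mathfrak mG^i_{\mu\nu}$ is an $A_\mu$--subquotient of the right hand side, and its support misses $\xi'$. Nakayama's lemma completes the proof.
\end{proof}

\section{Finitely generated tilting modules and proof of Theorem \ref{main}(ii)}

Throughout this section we fix $\lambda\in P^+$ and a primitive $d$--th root of unity $\zeta$, where $d\ge1$. Our aim is to bound the pole of $m_{\lambda\mu}$ at $\zeta$.

\subsection{}\label{pole}
A polynomial ring will always have finitely many homogeneous variables of positive grade. The grading gives an action of $\bc^\times$ on its spectrum, and we call a point \emph{fixed} if it is fixed by $\zeta$. For a finitely generated graded module $M$, let $\dim_\zeta M$ be the dimension of the set of fixed points of $\supp M$. We recall a standard fact.

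\begin{lem}
The series $\HH(M)$ is a rational function whose non--zero poles are roots of unity. If $M\ne0$, its pole at $\zeta$ has order at most $\dim_\zeta M$.
\end{lem}

\begin{proof}
We use induction on $\dim M$. By taking a filtration, we may assume that $M$ is the quotient of the ring by a graded prime $\mathfrak p$. If some variable $x\notin\mathfrak p$ has grade not divisible by $d$, use $\HH(M)=\HH(M/xM)/(1-q^{\deg x})$. Otherwise all of $\supp M$ is fixed, and a homogeneous system of parameters gives a denominator with $\dim M$ factors of the form $1-q^a$.
\end{proof}

\subsection{}\label{big}
\begin{prop}
There exist a polynomial ring $Z$ and a graded $\bu(\g[t])\otimes Z$--module $X$, finitely generated over $Z$, with the following properties.
\begin{enumerate}
\item[(a)] $X$ has a $Z$--stable filtration with quotients $W(\mu)\otimes_{A_\mu}M_\mu$, $\mu\le\lambda$. Here $M_\mu$ is a graded $A_\mu\otimes Z$--module which is free over $A_\mu$, and $M_\lambda=A_\lambda$.
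\item[(b)] $\ext^1(W(\mu),X)=0$ for all $\mu$.
\item[(c)] $\dim_\zeta\bar M_\mu\le k(\lambda-\mu)/d$ for all $\mu\le\lambda$.
\end{enumerate}
\end{prop}

The proof occupies Sections \ref{big}--\ref{enlarge}. List the dominant weights $\mu\le\lambda$ so that larger weights come first. For each initial segment $\Gamma$ of the list we construct $Z$ and $X$, with quotients indexed by $\Gamma$, such that (a)--(c) hold for the weights in $\Gamma$, together with the following condition.
\begin{enumerate}
\item[(d)] If $\nu'\in\Gamma$ and $(\xi',z)\in\supp M_{\nu'}$ with $z\in\Spec Z$ fixed, then there are $\nu\in\Gamma$ and a fixed point $(\xi,z)\in\supp M_\nu$ with $\xi'\preceq\xi$.
\end{enumerate}
This suffices, since (b) holds for $\mu\not\le\lambda$ by Corollary \ref{bgg}. For $\Gamma=\{\lambda\}$ take $Z=A_\lambda$ and $X=W(\lambda)$. Then (d) holds because $\supp M_\lambda$ is the diagonal.

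Now let $Z$ and $X$ be given for $\Gamma$, and let $\mu$ be the next weight. Set
$$B=A_\mu\otimes Z,\qquad H^i=\ext^i(W(\mu),X),\qquad J=\operatorname{Ann}_B(H^0\oplus H^1).$$
By Corollary \ref{bgg} the $H^i$ are finitely generated over $Z$, and hence so is $B/J$. If $J=B$ we take $M_\mu=0$. We assume from now on that $J\ne B$, and write $V(J)$ for its zero set.

\subsection{}\label{dimension}
We first show:
\begin{equation}\label{link}
\text{the conclusion of (d) holds for every $(\xi',z)\in V(J)$ with $z$ fixed.}
\end{equation}
By (a) and the long exact sequence, $(\xi',z)$ lies in the support of $G^i_{\mu\nu'}\otimes_{A_{\nu'}}M_{\nu'}$ for some $\nu'\in\Gamma$ and $i\le1$. This module is finitely generated over $Z$, so its support over $B$ is the projection of its support over $A_\mu\otimes A_{\nu'}\otimes Z$. Hence there is $\xi''$ with $(\xi',\xi'')\in\supp G^i_{\mu\nu'}$ and $(\xi'',z)\in\supp M_{\nu'}$. Proposition \ref{support} gives $\xi'\preceq\xi''$, and \eqref{link} follows from (d).

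Let $o$ be the origin of $\Spec A_\mu$, that is, the function with value $\mu$ at $0$. Let $\Sigma$ be the set of fixed $z$ with $(o,z)\in V(J)$. We claim that
\begin{equation}\label{dimS}
\dim\Sigma\le k(\lambda-\mu)/d.
\end{equation}
Suppose that $\xi\in\Spec A_\nu$ and $o\preceq\xi$. Then $\xi(0)\ge\mu$, and every other non--zero value of $\xi$ is at least $\theta$. So $\xi$ is non--zero at no more than $k(\nu-\mu)$ points of $\bc^\times$. If $\xi$ is fixed, these points form orbits of size $d$ under $\zeta$. Hence the fixed $\xi$ with $o\preceq\xi$ form a set of dimension at most $k(\nu-\mu)/d$.

Next consider the projection to $\Spec A_\nu$ of the set of fixed points of $\supp M_\nu$. This set is contracted to the origin by $\bc^\times$, and fibre dimension is upper semicontinuous. So all fibres have dimension at most $\dim_\zeta\bar M_\nu\le k(\lambda-\nu)/d$. Adding the two bounds and using \eqref{link} proves \eqref{dimS}.

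\subsection{}
We now construct the new extension. Let $Z_\zeta$ be the quotient of $Z$ by the variables whose grade is not divisible by $d$. It is the coordinate ring of the set of fixed points. The image of $J$ under $B\to B/A_\mu^+B=Z\to Z_\zeta$ has zero set $\Sigma$. So we can choose homogeneous $f_1,\dots,f_l\in J$, with $l=\dim Z_\zeta-\dim\Sigma$, whose images form a regular sequence in $Z_\zeta$.

The variables of $A_\mu$, the omitted variables of $Z$, and $f_1^2,\dots,f_l^2$ then form a homogeneous regular sequence in $B$, in any order. Therefore $B'=B/(f_1^2,\dots,f_l^2)$ is free over $A_\mu$, and $\dim_\zeta(B'/A_\mu^+B')=\dim\Sigma$.

Let $M_\mu$ be a finite direct sum of shifts of $B'$ with a surjection $\varepsilon:M_\mu\to H^1$. The map $\varepsilon$ factors through the corresponding sum of shifts of $B''=B/(f_1,\dots,f_l)$. The natural map
$$\Ext^2_B(B'',H^0)\longrightarrow\Ext^2_B(B',H^0)$$
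is zero, since on Koszul complexes it is given by multiplication by products $f_af_b$, and these kill $H^0$. Set $F=W(\mu)\otimes_{A_\mu}M_\mu$. By \eqref{five} there is an extension of graded $\bu(\g[t])\otimes Z$--modules
$$0\to X\to X'\xrightarrow{\ \pi\ }F\to0$$
with connecting homomorphism $\varepsilon$. Corollary \ref{bgg} gives $\ext^1(W(\nu),F)=0$ for $\nu\in\Gamma\cup\{\mu\}$. Since $\varepsilon$ is onto, $X'$ satisfies (b) for these weights.

\subsection{}\label{enlarge}
The module $X'$ need not be finitely generated over $Z$, so we enlarge $Z$. The ring $B$ acts on $F$ by endomorphisms. The ideal $J$ kills $\Hom(F,X)=\Hom_B(M_\mu,H^0)$, and $J^2$ kills $\Ext^1(F,X)$ by \eqref{five}. So for homogeneous $u\in J^2$ there is a homogeneous map $s_u:F\to X'$ with $\pi s_u=u$. For homogeneous $w\in J$ set
$$y_{u,w}=s_u\circ w\circ\pi.$$
This endomorphism of $X'$ commutes with $\g[t]$ and $Z$, kills $X$, and induces $uw$ on $F$. Any two such endomorphisms commute. Indeed
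$$y_{u,w}y_{u',w'}-y_{u',w'}y_{u,w}=(s_uu'-s_{u'}u)\,ww'\pi,$$
and this is zero because $s_uu'-s_{u'}u$ lies in $\Hom(F,X)$.

Let $g$ run through a finite set of homogeneous generators of $J$, and let $a$ be $1$ or a variable of $A_\mu$. Form $Z'$ by adjoining to $Z$ one variable for each pair $(g,a)$, acting on $X'$ by $y_{g^2,ga}$. It acts by zero on the old modules $M_\nu$ and by $g^3a$ on $M_\mu$. Since $B/J$ is finite over $Z$, the quotient of $B$ by $Z^+$ and the elements $g^3$ is finite--dimensional. By the graded Nakayama lemma, $M_\mu$ is finitely generated over $Z'$. Hence so is $X'$, and (a) holds.

For each $\nu$, the new variables act on $\bar M_\nu$ through elements of $Z$. So $\dim_\zeta\bar M_\nu$ is the same over $Z'$ as over $Z$, and (c) follows from \eqref{dimS}.

It remains to check (d). For the old weights it is unchanged. Let $(\xi',z,y)\in\supp M_\mu$ with $(z,y)$ fixed. If $(\xi',z)\in V(J)$, then $y=0$ and we apply \eqref{link}. Otherwise some generator $g$ is non--zero at $(\xi',z)$. Since $y$ is fixed, each of the functions $g^3$ and $g^3a$ takes the same value at $(\xi',z)$ as at its translate by $\zeta$. So the same is true of every variable $a$ of $A_\mu$. Thus $\xi'$ is fixed, and we take $\nu=\mu$ and $\xi=\xi'$. This proves Proposition \ref{big}.

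\subsection{}
We prove Theorem \ref{main}(ii) by induction on $\lambda$. Take $X$ as in Proposition \ref{big}. By Corollary \ref{rho}, it is a direct sum of shifts of the $\bt(\nu)$, $\nu\le\lambda$. The graded multiplicity $r_\nu(q)$ of $\bt(\nu)$ is the Hilbert series of the image of $\rho_\nu$, which is a $Z$--submodule of $\bar M_\nu$. Since $r_\lambda=1$, we have
$$m_{\lambda\mu}=\HH(\bar M_\mu)-\sum_{\mu\le\nu<\lambda}r_\nu\,m_{\nu\mu}.$$
By Lemma \ref{pole} and induction, all the series on the right are rational, and their non--zero poles are roots of unity. At $\zeta$, the poles of $\HH(\bar M_\mu)$, $r_\nu$ and $m_{\nu\mu}$ have orders at most $k(\lambda-\mu)/d$, $k(\lambda-\nu)/d$ and $k(\nu-\mu)/d$ respectively. So the pole of $m_{\lambda\mu}$ at $\zeta$ has order at most $\lfloor k/d\rfloor$, where $k=k(\lambda-\mu)$.

This number is the order of vanishing of $(q)_k$ at $\zeta$, and $\zeta$ was arbitrary. Hence $(q)_km_{\lambda\mu}$ is a rational function with no pole in $\bc^\times$. Its expansion has integer coefficients, so it lies in $\bz[q,q^{-1}]$.

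\section{The fermionic formula and proof of Theorem \ref{main}(iii)}

In this section we compare $\bt(\lambda)$ with $Y(\lambda)$ in low grades. Throughout, $\mu\le\lambda$ are dominant and $\beta=\lambda-\mu=\sum_iv_i\alpha_i$.

\subsection{}\label{ferm}
We use the fermionic formula of \cite{HKOTY}, which holds for local Weyl modules by \cite[Corollary C]{Na}, building on \cite{AK,DK}. For $i,j\in I$ and $a,b\ge1$, set $B_{ia,ib}=2\min(a,b)$, and set $B_{ia,jb}=-\min(|a_{ji}|a,|a_{ij}|b)$ if $i\ne j$. The formula says that the graded multiplicity of $V(\mu)$ in $\bar Y(\lambda)$ is
\begin{equation}\label{M}
\sum_{\mathbf m}q^{E(\mathbf m)}\prod_{i,a}\frac{(q)_{P_{ia}+m_{ia}}}{(q)_{P_{ia}}(q)_{m_{ia}}},
\end{equation}
where
$$P_{ia}=\lambda_i-\sum_{j,b}B_{ia,jb}m_{jb},\qquad E(\mathbf m)=\frac12\sum B_{ia,jb}m_{ia}m_{jb}-\sum\lambda_im_{ia}.$$
The sum is over all $m_{ia}\in\bz_+$ with $\sum_aam_{ia}=v_i$ and all $P_{ia}\ge0$. We also record the identity
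\begin{equation}\label{step}
e_\lambda(\beta-\alpha_i)-e_\lambda(\beta)=\lambda_i-2v_i+1+\sum_{j\sim i}v_j\qquad(v_i>0).
\end{equation}

\begin{lem}
Set $e=e_\lambda(\beta)$ and $N_0=\min_i(\lambda_i-2v_i)$.
\begin{enumerate}
\item[(i)] If $N_0\ge0$, then $\HH(\bar Y(\lambda)_\mu)\equiv q^e/\prod_i(q)_{v_i}$ modulo $q^{e+N_0+1}\bz[[q]]$.
\item[(ii)] If $\g$ is simply--laced, then $\HH(\bar Y(\lambda)_\mu)\in q^e+q^{e+1}\bz[[q]]$.
\item[(iii)] In both cases $\hom(\Delta(\mu),\Delta(\lambda))\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that $N_0\ge0$. The term of \eqref{M} with $m_{i1}=v_i$ for all $i$ has $E(\mathbf m)=e$ and all $P_{ia}\ge N_0$. So it is congruent to $q^e/\prod_i(q)_{v_i}$. For any other term set $n_i=\sum_am_{ia}$. Then $n_i\le v_i$, with at least one strict inequality. We have $B_{ia,ib}\ge2$, and $B_{ia,jb}\ge-ab$ for $i\sim j$. Hence
$$E(\mathbf m)-e\ge\sum_i(v_i-n_i)(\lambda_i-v_i-n_i)\ge N_0+1.$$
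The same calculation for smaller $\beta$, together with \eqref{step}, shows that the $V(\nu)$ with $\nu>\mu$ occur only in grades greater than $e+N_0$. This proves (i). By \eqref{step} again, $(\n^-[t]\bar Y(\lambda))_\mu$ vanishes in grade $e$. So $\Theta_\mu(\bar Y(\lambda))\ne0$, which is equivalent to (iii).

Now let $\g$ be simply--laced. By \cite{FL}, $\Delta(\lambda)$ is the Demazure module generated by the extremal vector of weight $\lambda$ in a level one module. Place this vector in grade zero. By \cite{FK}, the $\mu$--weight space of the level one module has top grade $-e$, and in that grade it is spanned by an extremal vector. On dominant weights the Bruhat order is the dominance order, so this vector lies in $\Delta(\lambda)$. It generates a shift of $\Delta(\mu)$. This proves (ii) and (iii).
\end{proof}

\subsection{}\label{free}
Let $S_N\subset S$ be the subalgebra generated by the $h_j\otimes t^s$ with $j\in I$ and $1\le s\le N$.

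\begin{lem}
If $0\le N\le\lambda_i-v_i$ for all $i$, then $Y(\lambda)_\mu$ is free over $S_N$.
\end{lem}

\begin{proof}
Let $R=\bc[z_{i,a}]$, which is free over $A_\lambda$, and set $U=Y(\lambda)_\mu\otimes_{A_\lambda}R$. Then $U$ is free of finite rank over $R$. So it is a Cohen--Macaulay $R\otimes S_N$--module of dimension $|\lambda|$, and every component of its support dominates $\Spec R$. Apply Theorem \ref{weyl} at points with distinct coordinates. It shows that each component is a graph over $\Spec R$, given by
$$h_j\otimes t^s=\sum_{i,a}\eta_{i,a}(h_j)z_{i,a}^s,$$
where $\eta_{i,a}$ is a weight of $\Delta(\omega_i)$ and $\sum\eta_{i,a}=\mu$.

Every weight of $\Delta(\omega_i)$ other than $\omega_i$ is at most $\omega_i-\alpha_i$. So for each $i$ we can choose $N$ indices $a$ with $\eta_{i,a}=\omega_i$. Set the remaining $|\lambda|-nN$ coordinates equal to zero. The generators of $S_N$ then become the first $N$ power sums in each of the $n$ chosen sets of $N$ variables, and these vanish simultaneously only at the origin.

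Hence the generators of $S_N$ cut the support in codimension $nN$, and so they form a regular sequence on $U$. As an $S_N$--module, $U$ is a direct sum of shifts of $Y(\lambda)_\mu$. The sequence is therefore regular on $Y(\lambda)_\mu$, which is free because its grades are bounded below.
\end{proof}

\subsection{}\label{compare}
We use the notation of Proposition \ref{rho}, and write $\bt$, $K$, $Y$ for $\bt(\lambda)$, $K(\lambda)$, $Y(\lambda)$.

\begin{lem}
Let $\mu<\lambda$ and $s\in\bz$. Suppose that the following spaces vanish in grades at most $s$:
\begin{enumerate}
\item[(a)] $\bt_{\mu+\alpha_i}$ for all $i$;
\item[(b)] $(Y(\nu)\otimes_{A_\nu}L_\nu)_\mu$ for $\mu<\nu<\lambda$;
\item[(c)] $\Tor_1^S(Y_\mu,\bc)$.
\end{enumerate}
Then, in grades at most $s$, we have $K_\mu=0$ and $\Theta_\mu(\bt)\cong Y_\mu/S^+Y_\mu$.
\end{lem}

\begin{proof}
We work in grades at most $s$. By (a), $\Theta_\mu(\bt)=\bt_\mu/S^+\bt_\mu$. By (b) and the filtration of $K$, the inclusion $L_\mu\subset K_\mu$ is an equality. Since $\rho_\mu=0$, it follows that the map $K_\mu/S^+K_\mu\to\bt_\mu/S^+\bt_\mu$ is zero. By (c) this map is injective. Hence $K_\mu=0$ by the graded Nakayama lemma, and the second assertion follows.
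\end{proof}

\subsection{}
We now prove Theorem \ref{main}(iii). The case $\beta=0$ is contained in Proposition \ref{rho}. Suppose that $N=N_\lambda(\beta)\ge0$. We show by induction on $\beta$ that Lemma \ref{compare} applies with $s=e+N$. For $0\le\gamma\le\beta$, the weight $\lambda-\gamma$ is dominant, and
\begin{equation}\label{Nineq}
N_\lambda(\gamma)\ge N+c(\beta)-c(\gamma)\ge0.
\end{equation}

If $v_i=0$, then $\bt_{\mu+\alpha_i}=0$. If $v_i>0$, induction and Lemma \ref{ferm}(i) show that $\bt_{\mu+\alpha_i}$ lies in grades at least $e_\lambda(\beta-\alpha_i)$. This exceeds $s$ by \eqref{step}, which gives (a).

For (b), write $\nu=\lambda-\gamma$ with $\gamma=\sum_ig_i\alpha_i$. By induction, $L_\nu$ lies in grades greater than $e_\lambda(\gamma)+N_\lambda(\gamma)$. Since $\nu_i\ge2(v_i-g_i)$, Lemma \ref{ferm}(i) shows that $Y(\nu)_\mu$ lies in grades at least $e_\nu(\beta-\gamma)$. Expanding the definitions gives
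$$e_\lambda(\gamma)+e_\nu(\beta-\gamma)-e=-\sum_{(i,j):\ i\sim j}(|a_{ij}|-1)(v_i-g_i)g_j\ \ge\ c(\gamma)-c(\beta).$$
Together with \eqref{Nineq} this proves (b).

The module $Y_\mu$ lies in grades at least $e$, and it is free over $S_N$ by Lemma \ref{free}. The other generators of $S$ have grade greater than $N$, so (c) holds. We conclude that, modulo $q^{s+1}\bz[[q]]$,
$$m_{\lambda\mu}\equiv\HH(Y_\mu/S_N^+Y_\mu)=\HH(\bar Y(\lambda)_\mu)\prod_i\frac{(q)_N}{(q)_{\lambda_i}}\equiv\frac{q^e}{\prod_i(q)_{v_i}}.$$

Now let $\g$ be simply--laced and let $\mu<\lambda$ be arbitrary. We show by descending induction on $\mu$ that Lemma \ref{compare} applies with $s=e=\frac12((\mu,\mu)-(\lambda,\lambda))$. The weight $\mu+\alpha_i$ is conjugate under the Weyl group to a dominant $\nu>\mu$ with $(\nu,\nu)>(\mu,\mu)$. By induction and Lemma \ref{ferm}(ii), $\bt_\nu$ is zero or lies in grades at least $e_\lambda(\lambda-\nu)>e$. This gives (a). For (b), note that $L_\nu$ lies in grades greater than $e_\lambda(\lambda-\nu)$, and that $Y(\nu)_\mu$ lies in grades at least $e-e_\lambda(\lambda-\nu)$. Condition (c) holds because $Y_\mu$ lies in grades at least $e$. Lemma \ref{ferm}(ii) now gives $m_{\lambda\mu}\in q^e+q^{e+1}\bz[[q]]$.

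\subsection{}
We next prove Proposition \ref{simple}. Let $\mu=\lambda-\alpha_i$. No weight of $K$ is greater than $\mu$, so $K_\mu=L_\mu$. Since $\rho_\mu=0$, we get $\Theta_\mu(\bt)\cong\Theta_\mu(Y)$.

Set $\Pi(x)=\prod_a(x-z_{i,a})$ and $R=A_\lambda[x]/(\Pi)$. By evaluating at points with distinct coordinates, one sees that $x^s\mapsto(x_i^-\otimes t^s)w_\lambda$ is an isomorphism $R\cong W(\lambda)_\mu$. The element $h_j\otimes t^s$ acts on $R$ by $p_{j,s}-a_{ji}x^s$.

The dual $Y_\mu=\Hom_{A_\lambda}(R,A_\lambda)$ is free over $R$ on the functional $\phi$ which takes the coefficient of $x^{\lambda_i-1}$. This functional has grade $1-\lambda_i$. Applying $x_i^-\otimes t^s$ to $1\in Y_\lambda$ gives the functional $x^r\mapsto p_{i,r+s}$. By Euler's formula for the trace, this is $x^s\Pi'\phi$. Therefore, up to the shift by $1-\lambda_i$,
$$(Y/\n^-[t]Y)_\mu\cong R/(\Pi'),\qquad\Theta_\mu(Y)\cong R/(\Pi',\ p_{j,s}-a_{ji}x^s:j\in I,\ s\ge1).$$

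The relations $p_{j,s}=a_{ji}x^s$ say that $\prod_a(1-z_{j,a}u)=(1-xu)^{a_{ji}}$ as power series in $u$. They express the generators of $A_\lambda$ in terms of $x$, and they imply $\Pi(x)=\Pi'(x)=0$. The only remaining relations come from the coefficients of $u^r$ with $r>\lambda_j$, and they amount to $x^{\lambda_j+1}=0$ for $j\sim i$. So $\Theta_\mu(Y)$ is a shift of $\bc[x]/(x^{b+1})$, which proves the formula.

Finally, suppose that $\bt$ is free over $A_\lambda$ with fibre $\bar Y(\lambda)$. Then $\bt$ and $Y$ have the same character, so $K=0$ and $Y$ is $W$--filtered. Hence $R/(\Pi')$ is a non--zero free $A_\mu$--module. Its Hilbert series has a pole of order $|\lambda|-1$ at $q=1$. So
$$|\lambda|-1\ge|\mu|=|\lambda|-2+\sum_{j\sim i}|a_{ji}|,$$
and the second assertion follows.

\section{The pole at $q=1$ and proof of Theorem \ref{main}(iv)}

Set $k=k(\lambda-\mu)$. The series $m_{\lambda\mu}$ has non--negative coefficients. So, by part (ii), it suffices to bound it below, coefficientwise, by a shift of the Hilbert series of a non--zero finitely generated graded module of dimension at least $k$ over a polynomial ring.

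\subsection{}\label{family}
Suppose that $\nu=\nu^0+\nu^1+\cdots+\nu^k$ with all $\nu^a$ dominant, and that
\begin{equation}\label{decomp}
\hom(\Delta(\mu),\Delta(\nu^0))\ne0,\qquad\nu^a\ne0\ \text{ and }\ \hom(\Delta(0),\Delta(\nu^a))\ne0\quad(a\ge1).
\end{equation}
Let $\Xi\subset\Spec A_\nu$ consist of the functions with value $\nu^0$ at $0$ and values $\nu^1,\dots,\nu^k$ at $k$ distinct non--zero points. This set is irreducible of dimension $k$.

The $A_\nu$--module $\Theta_\mu(Y(\nu))$ is finitely generated. Its fibre at $\xi$ is $\Theta_\mu(W_\xi^\sharp)$, which is dual to $\Hom_{\g[t]}(\Delta(\mu),W_\xi)$. For $\xi\in\Xi$ this is non--zero, by Theorem \ref{weyl} and \eqref{decomp}. Thus
\begin{equation}\label{Xi}
\Xi\subset\supp\Theta_\mu(Y(\nu)).
\end{equation}

\subsection{}
Suppose that $\lambda_i\ge2v_i$ for all $i$, and write $\theta=\sum_ir_i\alpha_i$. Take $\nu=\lambda$, with $\nu^0=\lambda-k\theta$ and $\nu^a=\theta$ for $a\ge1$. Since $\theta(h_i)\le2r_i$, we have $\nu^0(h_i)\ge2(v_i-kr_i)\ge0$. So Lemma \ref{ferm}(iii) gives the first condition in \eqref{decomp}.

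For the second, note that $\Delta(\theta)$ has a quotient $\g\oplus\bc$, in which $\g\otimes t$ acts through the Killing form. Hence $\Delta(\theta)$ has a non--zero $\g$--invariant vector in grade one. This vector is killed by $\g[t]$, because $V(\theta)$ occurs in $\Delta(\theta)$ only in grade zero.

Since $\Theta_\mu(\bt(\lambda))$ maps onto $\Theta_\mu(Y(\lambda))$, the required bound follows from \eqref{Xi}.

\subsection{}
Now let $\g$ be simply--laced. Consider the dominant weights $\nu\le\lambda$ which can be written as a sum $\nu^0+\cdots+\nu^k$ of dominant weights with $\nu^0\ge\mu$ and $\nu^a\ge\theta$ for $a\ge1$. One such weight is $\mu+k\theta$. Choose $\nu$ maximal among them. Then \eqref{decomp} holds by Lemma \ref{ferm}(iii).

For dominant $\eta$ with $\nu<\eta\le\lambda$, let $\Omega_\eta\subset\Spec A_\nu$ be the set of $\xi'$ such that $\xi'\le\xi$ pointwise for some $\xi\in\Spec A_\eta$. Membership in $\Omega_\eta$ depends only on which coordinates $z_{i,a}$ coincide, and it persists when more of them coincide. So $\Omega_\eta$ is closed. By Proposition \ref{support}, it contains the zero set of the annihilator of $G^1_{\nu\eta}$ in $A_\nu$.

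The set $\Omega_\eta$ does not meet $\Xi$. Otherwise, the values of $\xi$ at the $k$ non--zero points, together with the sum of its other values, would give a decomposition of $\eta$ contradicting the maximality of $\nu$.

Let $\bt'\subset\bt(\lambda)$ be the submodule in the $W$--filtration formed by the weights $\eta>\nu$. Taking a product of elements of the annihilators above, we find a homogeneous $f\in A_\nu$ which kills $\ext^1(W(\nu),\bt')$ and does not vanish identically on $\Xi$.

The module $\bt(\lambda)/\bt'$ has no weight greater than $\nu$. Its $\nu$--weight space is the free $A_\nu$--module $M_\nu$, which is non--zero by part (iii). Let $x$ be a member of a homogeneous basis of $M_\nu$. By \eqref{adj}, the coordinate function of $x$ defines a homogeneous map $\psi:\bt(\lambda)\to Y(\nu)$.

By the choice of $f$, the element $fx\in\hom(W(\nu),\bt(\lambda)/\bt')$ lifts to a map $W(\nu)\to\bt(\lambda)$. By Proposition \ref{rho}, this extends to a homogeneous map $\varphi:\bt(\nu)\to\bt(\lambda)$. On the $\nu$--weight space $\psi\varphi$ is multiplication by $f$, so \eqref{adj} gives $\psi\varphi=f\pi_\nu$.

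Since $\pi_\nu$ is onto, the image of $\Theta_\mu(\bt(\lambda))$ under $\psi$ contains $f\,\Theta_\mu(Y(\nu))$. By \eqref{Xi}, the support of this $A_\nu$--module contains the non--empty open subset of $\Xi$ where $f\ne0$. It therefore has dimension at least $k$, and the proof of Theorem \ref{main} is complete.

\end{document}
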